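\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\rho=\varrho
\let\sm=\smallsetminus
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\bw}{bw}

\begin{document}

\title[Growing spanning subgraphs]{Growing spanning subgraphs in uniformly dense and inseparable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebsen, Maesaka, Reiher, Schacht, and Sch\"ulke proved that a large graph contains the $k$-th power of a Hamiltonian cycle if it is uniformly dense and all its cuts have density at least $\mu>0$. We give a short elementary proof that grows one cyclic sequence of cliques greedily. It needs no connecting lemma, absorbing path, reservoir, or probabilistic argument. Uniform density is used only to find a clique of order $\lceil 24k/\mu\rceil$ in every vertex set of linear size. We also give a complete derivation of the bandwidth theorem of the same authors, using the regularity lemma and the blow-up lemma.
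\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns spanning subgraphs of graphs whose minimum degree is only a small fraction of their order. The basic example of such a subgraph is the \emph{$k$-th power of a Hamiltonian cycle}, which is given by a cyclic ordering of all vertices in which any two vertices at distance at most $k$ are adjacent. Throughout, graphs are finite and have at least one vertex. We write $e(U)$ for the number of edges inside $U$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

Confirming conjectures of P\'osa and Seymour for large $n$, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS98} showed that minimum degree $\frac{k}{k+1}n$ forces the $k$-th power of a Hamiltonian cycle in an $n$-vertex graph. The extremal graphs for this problem have independent sets of linear size, and the following condition excludes them.

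\begin{dfn}\label{dfn:dense}
Let $\rho>0$ and $d\in(0,1]$. An $n$-vertex graph is \emph{$(\rho,d)$-dense} if all its vertex sets $U$ satisfy $e(U)\geq d|U|^2/2-\rho n^2$.
\end{dfn}

Staden and Treglown~\cite{ST20} proved that for such graphs, with $\rho$ sufficiently small, minimum degree $(1/2+\mu)n$ is enough for every fixed $k$. Two disjoint cliques show that some connectivity assumption has to remain. Ebsen, Maesaka, Reiher, Schacht, and Sch\"ulke~\cite{EMRSS} replaced the degree condition by a much weaker condition on cuts.

\begin{dfn}\label{dfn:insep}
Let $\mu\in(0,1]$. A graph is \emph{$\mu$-inseparable} if $e(X,Y)\geq\mu|X||Y|$ holds for every partition of its vertex set into two sets $X$ and $Y$.
\end{dfn}

Their main result~\cite[Theorem~1.4]{EMRSS} states that the two conditions together suffice when $\rho$ is small and $n$ is large in terms of $d$, $\mu$, and $k$. We prove it with an explicit value of $\rho$ and with no separate assumption on $n$.

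\begin{thm}\label{thm:main}
Given $d,\mu\in(0,1]$ and $k\in\NN$, set $r=\lceil 24k/\mu\rceil$ and $\rho=(d/16)^{2r}$. If a graph is $(\rho,d)$-dense and $\mu$-inseparable, then it contains the $k$-th power of a Hamiltonian cycle.
\end{thm}

The proof in~\cite{EMRSS} follows the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRSz06}. It counts cliques and walks to obtain a connecting lemma, builds an absorbing path and a reservoir by random selection, and covers most other vertices by long paths. Lang and Sanhueza-Matamala~\cite{LSM23} later obtained another proof as an application of their general embedding theorems for Hamilton frameworks. These are the only earlier proofs we know of.

Our argument never has to connect two prescribed cliques. We maintain a cyclic sequence of cliques whose average size is large compared with $k/\mu$. By inseparability, \emph{some} clique of the sequence contains $4k$ vertices with many common neighbours among the uncovered vertices, and any clique formed by such neighbours can be inserted at that place. While many vertices are uncovered we insert copies of $K_r$, which keeps the average size large. The last few vertices are inserted one at a time by the same operation. This proves the following stronger statement.

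\begin{thm}\label{thm:cliques}
Given $\mu\in(0,1]$ and $k\in\NN$, set $r=\lceil 24k/\mu\rceil$. Let $G$ be a $\mu$-inseparable graph on $n$ vertices in which every set of at least $8^{-r}n$ vertices contains a $K_r$. Then $G$ contains the $k$-th power of a Hamiltonian cycle.
\end{thm}

The hypothesis on cliques allows linear sets of density $o(1)$. For instance, it holds for a large balanced complete bipartite graph after both classes are tiled with cliques of order about $\sqrt n$. Hypotheses of this kind were studied for clique factors by Nenadov and Pehova~\cite{NP20}. For powers of Hamiltonian cycles, Chen, Han, Tang, and Yang~\cite{CHTY} treated graphs of small independence number and minimum degree above $(1-1/k)n$.

Two ingredients of our proof are familiar. Placing a vertex in the middle of a clique in its neighbourhood is how the absorbers in~\cite{EMRSS} work, and the double count in Lemma~\ref{lem:common} is that of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}. The simplification comes from letting this one operation do the covering, the connecting, and the absorbing.

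The second result of~\cite{EMRSS} is a variant of the bandwidth theorem of B\"ottcher, Schacht, and Taraz~\cite{BST09}. Here $\bw(H)$ is the least $b$ for which the vertices of $H$ can be listed so that the positions of adjacent vertices differ by at most $b$.

\begin{thm}[{\cite[Theorem~1.5]{EMRSS}}]\label{thm:bw}
Given $d,\mu\in(0,1]$ and $\Delta\in\NN$, there are $\rho,\beta>0$ and $n_0$ with the following property. If $G$ and $H$ are graphs on $n\geq n_0$ vertices, $G$ is $(\rho,d)$-dense and $\mu$-inseparable, $\Delta(H)\leq\Delta$, and $\bw(H)\leq\beta n$, then $G$ contains a copy of $H$.
\end{thm}

The proof outlined in~\cite{EMRSS} requires a strengthening of Theorem~\ref{thm:main}, obtained by modifying the absorbing path. We show that Theorem~\ref{thm:main} can be used as it stands.

\subsection*{Organisation}
Section~\ref{sec:prelim} extracts one consequence from each of the two definitions. In Section~\ref{sec:powers} we describe the insertion and prove Theorems~\ref{thm:cliques} and~\ref{thm:main}. These two sections rely on no outside result. Section~\ref{sec:bw} is needed only for Theorem~\ref{thm:bw}, and Section~\ref{sec:remarks} contains two questions.

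\section{Uniform density and inseparability}
\label{sec:prelim}

\subsection{Cliques in uniformly dense graphs}
All we need from Definition~\ref{dfn:dense} is the standard fact that large sets contain a clique.

\begin{lemma}\label{lem:clique}
Let $d,\eps\in(0,1]$, $r\in\NN$, and $\rho=\eps^2(d/2)^{2r}$. In a $(\rho,d)$-dense graph on $n$ vertices, every set $U$ of at least $\eps n$ vertices contains a $K_r$.
\end{lemma}

\begin{proof}
If $|W|\geq\eps(d/2)^{r-1}n$, then $\rho n^2\leq d|W|^2/4$ and hence $e(W)\geq d|W|^2/4$. So some vertex of $W$ has at least $d|W|/2$ neighbours in $W$. Starting with $U_1=U$, we can therefore choose, for $i=1,\dots,r$, a vertex $v_i\in U_i$ such that $U_{i+1}=U_i\cap N(v_i)$ has size at least $\eps(d/2)^in$. The vertices $v_1,\dots,v_r$ form a clique.
\end{proof}

\subsection{Common neighbours in inseparable graphs}
Definition~\ref{dfn:insep} enters through the next lemma.

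\begin{lemma}\label{lem:common}
Let $b,s\in\NN$ and let the vertex set of a $\mu$-inseparable graph be partitioned into nonempty sets $X$ and $Y$. Suppose that $X$ is partitioned further into $m$ parts of size at most $b$, where $sm\leq\mu|X|$. Then one of the parts contains $s$ vertices with at least $2^{-b}|Y|$ common neighbours in $Y$.
\end{lemma}

\begin{proof}
Since $e(X,Y)\geq\mu|X||Y|\geq sm|Y|$, some part $B$ satisfies $e(B,Y)\geq s|Y|$. We have $\binom as\geq a-s+1$ for every integer $a\geq0$. Hence the number of pairs $(S,y)$ with $y\in Y$, $S\subseteq B\cap N(y)$, and $|S|=s$ is
\[
	\sum_{y\in Y}\binom{|B\cap N(y)|}{s}\geq e(B,Y)-(s-1)|Y|\geq|Y|\,.
\]
As $B$ has at most $2^b$ subsets, one set $S$ occurs in at least $2^{-b}|Y|$ of these pairs.
\end{proof}

\section{Necklaces and powers of Hamiltonian cycles}
\label{sec:powers}

\subsection{Insertion Lemma}
Fix a graph $G$ and $k\in\NN$. We shall grow the following structure.

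\begin{dfn}
A \emph{necklace} is a cyclic sequence $(B_1,\dots,B_m)$ of $m\geq1$ pairwise disjoint vertex sets, called \emph{beads}, such that $|B_i|\geq k$ and $B_i\cup B_{i+1}$ is a clique for every $i$, with indices taken modulo $m$.
\end{dfn}

List the vertices of a necklace cyclically, bead by bead. Two vertices at distance at most $k$ have fewer than $k$ vertices between them, so they lie in the same bead or in consecutive beads and are adjacent. Thus a necklace covering $V(G)$ yields the $k$-th power of a Hamiltonian cycle.

\begin{lemma}[Insertion Lemma]\label{lem:insert}
Let $S$ be a set of $4k$ vertices in a bead $B$ of a necklace. Let $Q$ be a clique, disjoint from the necklace, whose vertices are common neighbours of $S$. Then $B$ can be replaced by four beads that partition $B\cup Q$ so that the result is a necklace. Each new bead is a subset of $B$ or has size $k+|Q|$.
\end{lemma}

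\begin{proof}
Choose disjoint $k$-element sets $S_1,S_2,S_3\subseteq S$ and replace $B$ by
\[
	B\sm(S_1\cup S_2\cup S_3)\,,\qquad S_1\,,\qquad S_2\cup Q\,,\qquad S_3\,,
\]
in this order. All four sets have at least $k$ elements. The union of two consecutive ones is contained in the clique $B$ or in the clique $S\cup Q$. The first and the last are subsets of $B$, so they also form cliques with their other neighbours in the cyclic sequence.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We start with the necklace whose only bead is a copy of $K_r$ and enlarge it step by step. At any time, $m$ denotes the number of beads, $X$ their union, and $Y=V(G)\sm X$. We maintain that
\begin{equation}\label{eq:invariant}
	\text{every bead has at most $2r$ vertices}\qquad\text{and}\qquad m\leq 6|X|/r\,,
\end{equation}
which is true at the start.

Suppose that $Y$ is nonempty. By~\eqref{eq:invariant} we have $4km\leq24k|X|/r\leq\mu|X|$. So Lemma~\ref{lem:common} provides a set $S$ of $4k$ vertices in one bead and a set $U\subseteq Y$ of at least $4^{-r}|Y|$ common neighbours of $S$. Choose a clique $Q\subseteq U$ as follows.
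\begin{enumerate}[label=\upshape(\itshape\roman*\upshape)]
\item If $r|Y|>|X|$, then $|Y|>n/(r+1)\geq2^{-r}n$ and hence $|U|\geq8^{-r}n$. Let $Q$ be a copy of $K_r$ in $U$.
\item\label{it:single} If $r|Y|\leq|X|$, let $Q$ consist of a single vertex of $U$.
\end{enumerate}
Insert $Q$ by Lemma~\ref{lem:insert}. This increases $m$ by three, and all beads still have at most $2r$ vertices because $k+|Q|\leq2r$.

It remains to check the bound on $m$. Suppose that we have now used $i$ copies of $K_r$, including the initial one, and $j$ single vertices. If $j>0$, then just before the first step of type~\ref{it:single} at most $ri$ vertices were covered, and therefore at most $i$ were uncovered. All $j$ single vertices are among the latter. So $j\leq i$ in any case, and
\[
	m\leq3(i+j)\leq6i\leq6|X|/r\,.
\]
Hence~\eqref{eq:invariant} persists, and the process continues until the necklace covers $V(G)$.
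\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:clique} with $\eps=8^{-r}$ shows that Theorem~\ref{thm:cliques} applies.
\end{proof}

\section{Spanning subgraphs of small bandwidth}
\label{sec:bw}

As in~\cite{BST09,ST20,EMRSS}, we prove Theorem~\ref{thm:bw} by finding a power of a Hamiltonian cycle in a reduced graph and applying the blow-up lemma to matching partitions of $G$ and $H$.

\subsection{Regularity and blow-up}
The \emph{density} of a pair $(A,B)$ of disjoint nonempty vertex sets is $e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of every pair $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$, $|X|\geq\eps|A|$, and $|Y|\geq\eps|B|$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, every vertex of either set is adjacent to at least a $\delta$-fraction of the other set. We use the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{KS96}.

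\begin{thm}[Regularity lemma]\label{thm:reg}
For every $\eps>0$ there is $M$ such that for every $\delta\in[0,1]$, every sufficiently large $n$-vertex graph $G$ has a spanning subgraph $G'$ and a vertex partition $V_0,V_1,\dots,V_t$ with $t\leq M$ satisfying the following.
\begin{enumerate}[label=\upshape(\itshape\roman*\upshape)]
\item $|V_0|\leq\eps n$ and $|V_1|=\dots=|V_t|\leq\lceil\eps n\rceil$.
\item $\deg_{G'}(v)\geq\deg_G(v)-(\delta+\eps)n$ for every vertex $v$.
\item In $G'$, the sets $V_1,\dots,V_t$ are independent, and every pair of them is $\eps$-regular with density $0$ or at least $\delta$.
\end{enumerate}
\end{thm}

We also need the blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS97}, in a form where the required regularity does not depend on the number of classes. The next statement is a special case of the version of B\"ottcher, Kohayakawa, Taraz, and W\"urfl~\cite{BKTW15} (Theorem~4 in the arXiv version). It arises by taking the $k$-th power of a path as the reduced graph and imposing no image restrictions. We call a partition \emph{balanced} if no class is more than twice as large as another. Two indices $p,p'$ are \emph{$k$-close} if $0<|p-p'|\leq k$.

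\begin{thm}[Blow-up lemma]\label{thm:blowup}
For all $\Delta,k\in\NN$ and $\delta>0$ there is $\eta>0$ such that the following holds for every $T\in\NN$ and all sufficiently large $n$. Let $G$ and $H$ be $n$-vertex graphs with balanced vertex partitions $W_1,\dots,W_T$ and $X_1,\dots,X_T$, respectively, where $|W_p|=|X_p|$ for all $p$ and $\Delta(H)\leq\Delta$. Suppose that $(W_p,W_{p'})$ is $(\eta,\delta)$-super-regular for all $k$-close $p,p'$, and that every edge of $H$ joins two classes with $k$-close indices. Then $G$ contains a copy of $H$.
\end{thm}

\subsection{Partitioning the host graph}
The difficulty in preparing $G$ lies in placing the exceptional vertices. Like~\cite{EMRSS}, we refine the regular partition at random. We then traverse each large clique of the reduced graph in all possible orders, which creates suitable places for every vertex.

\begin{lemma}\label{lem:G}
For all $d,\mu\in(0,1]$ and $k\in\NN$ there is $\rho>0$ such that for every $\eta\in(0,1)$ there is $T_0$ with the following property. Every sufficiently large $(\rho,d)$-dense and $\mu$-inseparable graph $G$ has a spanning subgraph $G'$ and a balanced vertex partition $W_1,\dots,W_T$, with $T\leq T_0$ and $k\mid T$, such that $(W_p,W_{p'})$ is $(\eta,\rho/4)$-super-regular in $G'$ for all $k$-close $p,p'$.
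\end{lemma}

\begin{proof}
Let $K=\lceil8k/\mu\rceil$ and $q=K!$. Let $\rho_0$ be the constant of Theorem~\ref{thm:main} for $d$, $\mu/2$, and $2K$, and set $\rho=\min\{\rho_0/8,\mu/24\}$. Given $\eta$, choose $\eps\leq\rho/2$ sufficiently small, take $M$ from Theorem~\ref{thm:reg}, and set $T_0=qM$. Constants implicit in $O(\cdot)$ depend only on $d$, $\mu$, and $k$.

Let $n=|V(G)|$ be large. Apply Theorem~\ref{thm:reg} with $\delta=\rho$ and write $m=|V_1|$. Then $tm\geq n/2$ and $m\leq2\eps n$, and every vertex loses at most $2\rho n$ edges in passing to $G'$. Let $R$ be the graph on $[t]$ whose edges are the pairs $ij$ for which $(V_i,V_j)$ has positive density in $G'$. For $I\subseteq[t]$ put $V_I=\bigcup_{i\in I}V_i$. We have
\[
	e_R(I)m^2\geq e_G(V_I)-\rho n^2\geq\tfrac d2|I|^2m^2-2\rho n^2\geq\big(\tfrac d2|I|^2-8\rho t^2\big)m^2\,.
\]
If $J=[t]\sm I$ and $|I|\leq|J|$, then $n\leq4|J|m$, and so
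\[
	e_R(I,J)m^2\geq e_G\big(V_I,V(G)\sm V_I\big)-(2\rho+\eps)n|I|m\geq(\mu-12\rho)|I||J|m^2\,.
\]
Thus $R$ is $(\rho_0,d)$-dense and $\mu/2$-inseparable. By Theorem~\ref{thm:main} we may relabel $[t]$ so that any two $2K$-close indices are adjacent in $R$. From now on, neighbourhoods and densities refer to $G'$.

\smallskip
\emph{Refining the partition.}
Let $s=\lfloor t/(2K)\rfloor$, which is positive since $t\geq1/(4\eps)$, and cut $[2sK]$ into consecutive intervals $A_1,\dots,A_{2s}$ of size $K$. For $h=1,\dots,s$ in turn, write down orderings of $A_{2h-1}$ and of $A_{2h}$ alternately, beginning with $A_{2h-1}$, until each of the $q$ orderings of both sets has appeared once. This produces a sequence $a_1,\dots,a_T$ in which every element of $[2sK]$ occurs $q$ times. Its length $T=2sKq\leq qt\leq T_0$ is divisible by $k$. Successive orderings belong to distinct neighbouring intervals, so
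\begin{equation}\label{eq:walk}
	a_pa_{p'}\in E(R)\qquad\text{for all $k$-close }p,p'\in[T]\,.
\end{equation}

For each $i\in[2sK]$, assign the vertices of $V_i$ independently and uniformly at random to the $q$ positions $p$ with $a_p=i$. Let $U_p$ be the set of vertices assigned to $p$, and put $w=m/q$. Since $m\geq n/(2M)$, Chernoff's inequality and the union bound allow us to fix an outcome with
\begin{equation}\label{eq:random}
	\big||U_p|-w\big|\leq\eps w\qquad\text{and}\qquad|N(v)\cap U_p|\geq|N(v)\cap V_{a_p}|/q-\eps w
\end{equation}
for all $p\in[T]$ and $v\in V(G)$. The set $V^*$ of vertices lying in no $U_p$ has size at most $\eps n+2Km=O(\eps n)$.

\smallskip
\emph{Redistributing vertices.}
Call $i\in[t]$ \emph{rich} for a vertex $v$ if $|N(v)\cap V_i|\geq\rho m/2$. We say that $v$ \emph{fits} the position $p\in[T]$ if $a_{p'}$ is rich for $v$ for every $p'\in[T]$ that is $k$-close to $p$.

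\begin{clm}\label{clm:fit}
Every vertex fits at least $\mu n/(2Km)$ positions. Moreover, for every $p$, all but at most $2k\eps m$ vertices of $U_p$ fit $p$.
\end{clm}

\begin{proof}
Fix a vertex $v$, and let $b$ be the number of intervals $A_j$ containing more than $2k$ indices that are rich for $v$. The clusters with an index in one of these intervals contain $bKm$ vertices. The clusters with a rich index in one of the other intervals contain at most $2s\cdot2km\leq2kn/K\leq\mu n/4$ vertices. At most $\rho n/2$ neighbours of $v$ lie in clusters whose index is not rich. Since $\deg_G(v)\geq\mu(n-1)$, we obtain
\[
	\mu(n-1)-2\rho n\leq\deg_{G'}(v)\leq bKm+\mu n/4+\rho n/2+|V^*|\,,
\]
which gives $bKm\geq\mu n/2$. Each of the $b$ intervals has an ordering that begins with $2k+1$ rich indices, and $v$ fits the position of the middle one of these terms. This proves the first assertion.

If $ij\in E(R)$, then by regularity $j$ is rich for all but at most $\eps m$ vertices of $V_i$. Together with~\eqref{eq:walk} this gives the second assertion.
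\end{proof}

Let $Z$ consist of $V^*$ and, for every $p$, of the vertices of $U_p$ that do not fit $p$. Then $|Z|\leq|V^*|+2k\eps mT=O(\eps n)$. Remove $Z$ from the sets $U_p$ and put its vertices back one at a time. Each vertex goes to a position that it fits and that, among those, has so far received the fewest vertices of $Z$. By Claim~\ref{clm:fit}, no position receives more than $2Km|Z|/(\mu n)+1=O(\eps w)$ vertices. We arrive at a partition $W_1,\dots,W_T$ of $V(G)$ in which every vertex of $W_p$ fits $p$ and $W_p$ differs from $U_p$ in $O(\eps w)$ vertices. In particular $|W_p|=(1+O(\eps))w$, so the partition is balanced.

Finally, let $p$ and $p'$ be $k$-close. By~\eqref{eq:random}, every vertex of $W_p$ has at least $\rho w/2-O(\eps w)\geq\rho|W_{p'}|/4$ neighbours in $W_{p'}$, and vice versa. Let $\theta$ be the density of the $\eps$-regular pair $(V_{a_p},V_{a_{p'}})$. Then $\big|e(X,Y)-\theta|X||Y|\big|\leq\eps m^2$ for all $X\subseteq V_{a_p}$ and $Y\subseteq V_{a_{p'}}$. As $W_p\sm V_{a_p}$ and $W_{p'}\sm V_{a_{p'}}$ have size $O(\eps w)$, it follows that
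\[
	e(X,Y)=\theta|X||Y|+O(\eps w^2)\qquad\text{for all }X\subseteq W_p\text{ and }Y\subseteq W_{p'}\,.
\]
Hence $(X,Y)$ has density $\theta+O(\eps/\eta^2)$ whenever $|X|\geq\eta|W_p|$ and $|Y|\geq\eta|W_{p'}|$. For sufficiently small $\eps$, the pair $(W_p,W_{p'})$ is therefore $\eta$-regular.
\end{proof}

\subsection{Partitioning the guest graph}
The sizes of the classes $W_p$ need no adjustment, because $H$ can be adapted to them. The proof is the exchange argument of Sauer and Spencer~\cite{SS78}.

\begin{lemma}\label{lem:H}
Let $\Delta\in\NN$, let $T$ be a multiple of $5\Delta$, and let $n_1,\dots,n_T$ be positive integers with sum $n$ and $\max_pn_p\leq2\min_pn_p$. Every $n$-vertex graph $H$ with $\Delta(H)\leq\Delta$ and $\bw(H)\leq n/T$ has a vertex partition $X_1,\dots,X_T$ with $|X_p|=n_p$ for all $p$, such that every edge joins two classes with $10\Delta$-close indices.
\end{lemma}

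\begin{proof}
Let $N=\max_pn_p\geq n/T$ and split $[T]$ into groups of $5\Delta$ consecutive indices. Cut an ordering of $V(H)$ that witnesses $\bw(H)\leq n/T$ into consecutive segments, one for each group, the length of a segment being the sum of the $n_p$ over its group. Each segment has more than $2\Delta N$ vertices, so every edge lies in one segment or joins two consecutive ones. It therefore suffices to partition each segment into independent sets of the sizes prescribed by its group.

Among all partitions of a segment with these sizes, take one with the fewest edges inside classes. Suppose that a vertex $x\in X_p$ has a neighbour in $X_p$. At most $\Delta N$ vertices of the segment lie in a class containing a neighbour of $x$, and at most $\Delta N$ have a neighbour in $X_p$. So the segment contains a vertex $z$ of neither kind. Exchanging $x$ and $z$ decreases the number of edges inside classes, a contradiction.
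\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Set $k=10\Delta$. Take $\rho$ from Lemma~\ref{lem:G}, then $\eta\in(0,1)$ from Theorem~\ref{thm:blowup} with $\delta=\rho/4$, and then $T_0$ from Lemma~\ref{lem:G}. Let $\beta=1/T_0$, and let $n_0$ be large enough for Lemma~\ref{lem:G} and for Theorem~\ref{thm:blowup} with every $T\leq T_0$. Given $G$ and $H$, Lemma~\ref{lem:G} supplies $G'$ and $W_1,\dots,W_T$. Lemma~\ref{lem:H} with $n_p=|W_p|$ supplies $X_1,\dots,X_T$, and Theorem~\ref{thm:blowup} embeds $H$ into $G'\subseteq G$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We have not optimised the constants in Theorem~\ref{thm:cliques}. It is natural to ask for the least $r=r(k,\mu)$ for which the theorem holds with some positive constant in place of $8^{-r}$, and in particular whether $r$ has to depend on $\mu$. Small independence number alone, which is the case $r=2$, does not suffice in general. Indeed, Chen, Han, Tang, and Yang~\cite{CHTY} constructed graphs with minimum degree $(2/3-o(1))n$ and independence number $o(n)$ that contain no third power of a Hamiltonian cycle, and this minimum degree implies inseparability.

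In Theorem~\ref{thm:bw}, our value of $\beta$ is governed by the bound in the regularity lemma. It would be interesting to know whether a version of the insertion argument with beads of linear size can prove this theorem directly.

\begin{thebibliography}{99}

\bibitem{BKTW15}
J.~B\"ottcher, Y.~Kohayakawa, A.~Taraz, and A.~W\"urfl,
\emph{An extension of the blow-up lemma to arrangeable graphs},
SIAM J. Discrete Math. \textbf{29} (2015), 962--1001. arXiv:1305.2059.

\bibitem{BST09}
J.~B\"ottcher, M.~Schacht, and A.~Taraz,
\emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os},
Math. Ann. \textbf{343} (2009), 175--205.

\bibitem{CHTY}
M.~Chen, J.~Han, Y.~Tang, and D.~Yang,
\emph{On powers of Hamilton cycles in Ramsey--Tur\'an theory},
arXiv:2305.17360.

\bibitem{EMRSS}
O.~Ebsen, G.~S.~Maesaka, Chr.~Reiher, M.~Schacht, and B.~Sch\"ulke,
\emph{Embedding spanning subgraphs in uniformly dense and inseparable graphs},
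Random Structures Algorithms \textbf{57} (2020), 1077--1096. arXiv:1909.13071.

\bibitem{KSS97}
J.~Koml\'os, G.~N.~S\'ark\"ozy, and E.~Szemer\'edi,
\emph{Blow-up lemma},
Combinatorica \textbf{17} (1997), 109--123.

\bibitem{KSS98}
J.~Koml\'os, G.~N.~S\'ark\"ozy, and E.~Szemer\'edi,
\emph{Proof of the Seymour conjecture for large graphs},
Ann. Comb. \textbf{2} (1998), 43--60.

\bibitem{KS96}
J.~Koml\'os and M.~Simonovits,
\emph{Szemer\'edi's regularity lemma and its applications in graph theory},
Combinatorics, Paul Erd\H{o}s is eighty, Vol.~2, Bolyai Soc. Math. Stud.~2, Budapest, 1996, 295--352.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz},
Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LSM23}
R.~Lang and N.~Sanhueza-Matamala,
\emph{On sufficient conditions for spanning structures in dense graphs},
Proc. Lond. Math. Soc. (3) \textbf{127} (2023), 709--791. arXiv:2110.14547.

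\bibitem{NP20}
R.~Nenadov and Y.~Pehova,
\emph{On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem},
SIAM J. Discrete Math. \textbf{34} (2020), 1001--1010. arXiv:1806.03530.

\bibitem{RRSz06}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{A Dirac-type theorem for $3$-uniform hypergraphs},
Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{SS78}
N.~Sauer and J.~Spencer,
\emph{Edge disjoint placement of graphs},
J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\bibitem{ST20}
K.~Staden and A.~Treglown,
\emph{The bandwidth theorem for locally dense graphs},
Forum Math. Sigma \textbf{8} (2020), e40. arXiv:1807.09668.

\end{thebibliography}

\end{document}
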